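\documentclass[11pt]{article}
\usepackage{fullpage,parskip,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{model}{Model}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bb}{\bar{\beta}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\id}{\mathbf{I}}
\newcommand{\ma}{\mathbf{A}}
\newcommand{\mj}{\mathbf{J}}
\newcommand{\mk}{\mathbf{K}}
\newcommand{\mm}{\mathbf{M}}
\newcommand{\mn}{\mathbf{N}}
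\newcommand{\mpp}{\mathbf{P}}
\newcommand{\mx}{\mathbf{X}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vth}{\boldsymbol{\theta}}
\newcommand{\vxi}{\boldsymbol{\xi}}

\title{High-Magnetization Sampling via Gonal Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kumar, Sarkar, Tian, and Zhu \cite{KSTZ26} proved that the down-up walk samples the
\emph{Sherrington-Kirkpatrick} (SK) model with exactly $k$ positive spins out of $d$ in polynomial
time, for every inverse temperature $\beta$ and every external field, once $k \le c_\beta d$.

We give a two-page proof of this theorem, with the same order of $c_\beta$, the same mixing time,
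and a weaker restriction on the failure probability. We show that the walk has spectral gap at
least $\frac{1}{2k}$ whenever its pair weights satisfy the \emph{$(2k+2)$-gonal inequalities} of
distance geometry. These are finitely many linear inequalities, and for the SK model a union bound
verifies them. No norm or eigenvalue of a random matrix is estimated.

The criterion also applies to the second problem studied in \cite{KSTZ26}, spike-and-slab posterior
sampling. There it gives a polynomial-time sampler from $n \gtrsim k\log^3 d$ Gaussian
measurements, removing a $k^{1.5}\log^2 d$ term at the cost of a slower algorithm.
\end{abstract}

\section{Introduction}\label{sec:intro}

A spin glass that appears hard to sample can become easy when most of its spins are required to
agree. This paper looks for an elementary reason.

\textbf{SK model.} Let $\calX^d_k$ be the set of $\vx \in \{\pm1\}^d$ with exactly $k$ positive
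entries. Given a symmetric matrix $\mj$, a field $\vh \in \R^d$, and $\beta > 0$, the
fixed-magnetization Ising model is
\begin{equation}\label{eq:ising}
\pi(\vx) \propto \exp\Big(\beta\Big(\tfrac12 \vx^\top \mj \vx + \vh^\top \vx\Big)\Big),
\qquad \vx \in \calX^d_k .
\end{equation}
The SK model takes $\mj$ Gaussian (Model~\ref{model:sk}). On the whole hypercube with zero field,
it can be sampled efficiently for $\beta < 1$ \cite{LSS26, DHMR26}, and stable algorithms fail for
$\beta > 1$ \cite{EMS22}. The main theorem of \cite{KSTZ26} says that on slices with
$k \le c_\beta d$, the down-up walk mixes rapidly at every $\beta$.

\textbf{The existing proof.} The argument in \cite{KSTZ26} begins with the trickle down and
local-to-global theorems \cite{Opp18, AL20}, which reduce mixing to the second eigenvalues of
certain weighted graphs. A perturbation lemma bounds these eigenvalues by a mixed
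$\ell_1$-$\ell_2$ quadratic form in the matrix $(e^{4\beta\mj_{ij}} - 1)_{ij}$, which is then
Taylor expanded. The linear term needs operator norm bounds for submatrices of $\mj$ of every
size, combined through a shelling decomposition. The remainder needs the matrix Bernstein
inequality for the entrywise square of $\mj$. Chen and Liu \cite{CL26} have since given a short
proof of the first step, but we know of no simplification of the others. This leads to our question.
\[
\textit{Can rapid mixing on high-magnetization slices be proved without random matrix theory?}
\]

\subsection{Our results}\label{ssec:results}

\textbf{High-magnetization SK models.} We answer this question by reproving Theorem~4 of
\cite{KSTZ26}, the formal version of their Theorem~1. Apart from scalar Gaussian concentration and
the usual passage from a spectral gap to a mixing time, the proof is self-contained.

\begin{theorem}[Informal; see Theorem~\ref{thm:sk}]\label{thm:sk-informal}
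Let $\bb := \max(1,\beta)$ and $k \le cd/(\bb^2\log(e\bb))$ for a universal $c > 0$. With high
probability over the SK model, for all $\vh$ at once, the down-up walk for \eqref{eq:ising} has
spectral gap at least $\frac{1}{2k}$ and mixes in polynomial time.
\end{theorem}

\textbf{Bayesian sparse linear regression.} The second result of \cite{KSTZ26} samples the
spike-and-slab posterior with expected sparsity $k$ from $n \gtrsim k^{1.5}\log^2 d + k\log^3 d$
measurements, and they ask whether the extra $\sqrt k$ factor can be removed. Our criterion shows
that it can.

\begin{theorem}[Informal; see Theorem~\ref{thm:slr}]\label{thm:slr-informal}
At every noise level, the spike-and-slab posterior can be sampled in polynomial time from
$n \gtrsim k\log^3 d$ Gaussian measurements.
\end{theorem}

Theorem~\ref{thm:slr-informal} strengthens Theorem~2 of \cite{KSTZ26}. It does not recover the
explicit runtime in their Theorem~5, because our sampler calls a general routine for log-concave
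integration. The proof of Theorem~\ref{thm:sk-informal} is complete at the end of
Section~\ref{sec:gonal} and does not depend on this application.

\subsection{Our techniques}\label{ssec:techniques}

\textbf{Gonal inequalities.} Think of the positive spins as $k$ particles. Up to one-particle
factors, \eqref{eq:ising} is a product of pair weights $\mm_{ij} = e^{4\beta\mj_{ij}}$, and we set
$\mm_{ii} = 0$ because two particles cannot share a site. We treat $\mm$ as a table of distances.
The $2s$-gonal inequalities say that for any $s$ red points and $s$ blue points, repetitions
allowed, the total distance within the colors is at most the total distance between them. If all
distances equal $1$, they hold with room to spare. The SK disorder uses up this room with
probability $e^{-\Omega(d/\beta^2)}$, and there are $e^{O(s\log(d/s))}$ inequalities. Comparing
the two exponents gives the range $s \lesssim d/(\bb^2\log(e\bb))$.

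\textbf{Spectral mixing.} Squaring the eigenvalue equation of the walk leaves a single cross term,
which involves two particles. To bound it, we draw the red and blue points at random from the
positive and negative parts of a test function, and average the gonal inequality. The cross term
is then at least $-\frac{1}{2s-3}$ times the diagonal term, so $s = k+1$ suffices. The external
field and the other $k-2$ particles affect only the law of the random points, which is irrelevant
because the inequality holds for every outcome.

\textbf{Spike-and-slab posterior sampling.} After the clearly nonzero coefficients are identified,
the others are small with high posterior probability. We impose this as a constraint \emph{before}
integrating out the coefficients. No choice of support can then make two coordinates interact
strongly, and the gonal inequalities follow from one variance bound.

\subsection{Related work}\label{ssec:related}

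\textbf{The Bochner method.} Proving a spectral gap by expanding the square of a generator is a
classical technique; see \cite{BCDP06, KKO13} for particle systems and \cite{Wan26, BLO26} for the
high-temperature SK model. Our reduction to two particles, identity \eqref{eq:bochner}, is the
argument of \cite{CL26} written for an eigenfunction. The square we expand in Lemma~\ref{lem:two}
is an instance of a Gram matrix argument of Guo and Zhang, described at the end of Section~3 of
\cite{CL26}. Our contribution is the gonal criterion that feeds into these steps, and its
verification in the two models.

\textbf{Distance geometry and sparsity.} Gonal inequalities are treated in Chapter~6 of
\cite{DL97}. A distance satisfying all of them is of \emph{negative type} and has one positive
eigenvalue, which is the local condition behind the log-concave polynomials of \cite{ALOV19}.
Proposition~\ref{prop:gap} shows that the inequalities of order $2k+2$ already give half the gap
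obtained there. The averaging in Lemma~\ref{lem:round} is Maurey's empirical method \cite{Pis81},
and is closely modeled on Oliveira's transfer principle for sparse quadratic forms (Lemma~5.1,
\cite{Oli13}). Before \cite{KSTZ26}, the weakness of SK interactions on small sets was used for
sampling in \cite{DLSS26, BAR26}.

\textbf{Bayesian sparse linear regression.} The idea of using an $\ell_\infty$ estimator to fix
part of the posterior support comes from \cite{KSTZ25}; see \cite{CLTZ26} for fast estimators. As
in \cite{KSTZ26}, we sample each support size separately and then estimate the weight of each size.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation, defines the walk, and states the two models.

\subsection{Notation}\label{ssec:notation}

Vectors and matrices are in boldface, and $\ve_i$ is a standard basis vector. We write
$x_+ := \max(x,0)$ and $x_- := \max(-x,0)$, entrywise for vectors. We identify $\vx \in \calX^d_k$
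with its set $S \in \binom{[d]}{k}$ of positive coordinates. In Section~\ref{sec:slr},
$\norm{\ma}_{m,\op}$ is the largest operator norm of a principal submatrix of $\ma$ with at most
$m$ rows. Constants in $O(\cdot)$ and $\Omega(\cdot)$ are universal.

\subsection{Markov chains}\label{ssec:mcmc}

Let $\calU$ be finite and let $\pi$ be a distribution on $\binom{\calU}{k}$ with full support. A
step of the \emph{down-up walk} $\mpp_\pi$ deletes a uniformly random element of the current set,
leaving a set $S'$, and then adds $i \notin S'$ with probability proportional to $\pi(S' \cup \{i\})$.

List $S \sim \pi$ in uniformly random order as $(I_1,\dots,I_k)$, and let $\E_\ell$ denote
conditional expectation given all entries except $I_\ell$. For any function $f$ of $S$,
\begin{equation}\label{eq:proj}
\mpp_\pi f = \frac1k \sum_{\ell=1}^k \E_\ell f .
\end{equation}
Each $\E_\ell$ is an orthogonal projection, so the walk is reversible with spectrum in $[0,1]$. It
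is irreducible because $\pi$ has full support. Its \emph{spectral gap} is the smallest nonzero
eigenvalue of $\id - \mpp_\pi$, and the lazy walk $\frac12(\id + \mpp_\pi)$ has half this gap.

\begin{fact}[Chapter 12, \cite{LPW09}]\label{fact:mix}
Consider a finite irreducible chain, reversible for $\pi$, with nonnegative spectrum and spectral
gap at least $\gamma$. After $T$ steps from a state $S$, its total variation distance to $\pi$ is
at most $e^{-\gamma T}/\pi(S)$.
\end{fact}

\subsection{Statistical models}\label{ssec:models}

\begin{model}[SK model]\label{model:sk}
$\mj \in \R^{d\times d}$ is symmetric, with independent entries $\mj_{ij} \sim \calN(0,\frac1d)$ for
$i<j$. Its diagonal does not affect \eqref{eq:ising}.
\end{model}

\begin{fact}[Theorem 5.6, \cite{BLM13}]\label{fact:conc}
If $G$ is a standard Gaussian vector and $F$ is real-valued and $\Lambda$-Lipschitz, then
$\Pr[F(G) \ge \E F(G) + t] \le \exp(-t^2/(2\Lambda^2))$ for all $t > 0$.
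\end{fact}

\begin{model}[Spike-and-slab regression]\label{model:slr}
The parameters $\vq \in (0,1)^d$ and $\sigma > 0$ are known. Draw
$\vth^\star_i \sim (1-\vq_i)\delta_0 + \vq_i\calN(0,1)$ for $i \in [d]$, a matrix
$\mx \in \R^{n\times d}$ with $\calN(0,\frac1n)$ entries, and $\vxi \sim \calN(0,\sigma^2\id_n)$,
all independently. Let $\vy := \mx\vth^\star + \vxi$. The posterior $\pi(\cdot \mid \mx,\vy)$ is the
law of $\vth^\star$ given $(\mx,\vy)$.
\end{model}

\section{Spectral Mixing via Gonal Inequalities}\label{sec:gonal}

Section~\ref{ssec:criterion} proves a deterministic criterion for a spectral gap, and
Section~\ref{ssec:sk} checks it for the SK model.

\subsection{Gonal criterion}\label{ssec:criterion}

\begin{definition}[Gonal inequalities, \cite{DL97}]\label{def:gonal}
For an integer $s \ge 2$, let $\calZ_s$ be the set of integer vectors $\vz$ with
$\norm{\vz_+}_1 = \norm{\vz_-}_1 = s$. A symmetric matrix $\mm$, zero on the diagonal and positive
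elsewhere, is \emph{$2s$-gonal} if
\[ \vz^\top \mm \vz \le 0 \quad\text{for all } \vz \in \calZ_s . \]
\end{definition}

Principal submatrices of a $2s$-gonal matrix are $2s$-gonal. By averaging, the inequalities extend
to real vectors with a small loss.

\begin{lemma}\label{lem:round}
If $\mm$ is $2s$-gonal and $\sum_i \vu_i = 0$, then
$\vu^\top\mm\vu \le \frac{2}{s-1}\,\vu_+^\top\mm\vu_-$.
\end{lemma}

\begin{proof}
We may assume $\vu \neq 0$, and scale it so that $\vu_+$ and $\vu_-$ are probability vectors. Draw
$i_1,\dots,i_s \sim \vu_+$ and $j_1,\dots,j_s \sim \vu_-$ independently. The two supports are
disjoint, so $\vz := \sum_{t=1}^s (\ve_{i_t} - \ve_{j_t})$ lies in $\calZ_s$. A draw paired with
itself contributes nothing to $\vz^\top\mm\vz$, as $\mm$ has zero diagonal. Hence
\begin{align*}
0 \ge \E[\vz^\top\mm\vz]
&= s(s-1)\big(\vu_+^\top\mm\vu_+ + \vu_-^\top\mm\vu_-\big) - 2s^2\,\vu_+^\top\mm\vu_- \\
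&= s(s-1)\,\vu^\top\mm\vu - 2s\,\vu_+^\top\mm\vu_- . \qedhere
\end{align*}
\end{proof}

We apply this to a system of two particles.

\begin{lemma}\label{lem:two}
Let $\Pr[I_1 = i, I_2 = j] = \va_i\va_j\mm_{ij}$, where $\va$ is a positive vector and $\mm$ is
$2s$-gonal. For a symmetric function $f$ of $(I_1,I_2)$, put $g_1 := f - \E[f \mid I_2]$ and
$g_2 := f - \E[f \mid I_1]$. Then
\[ \E[g_1g_2] \ge -\frac{1}{2s-3}\,\E[g_1^2]. \]
\end{lemma}

\begin{proof}
By symmetry, one function $\phi$ gives both $\phi_1 := \E[f \mid I_1] = \phi(I_1)$ and
$\phi_2 := \E[f \mid I_2] = \phi(I_2)$. Adding a constant to $f$ does not change $g_1$ or $g_2$, so
we may assume that the entries $\vu_i := \va_i\phi(i)$ sum to zero. Since
$\E[g_1\phi_2] = \E[g_2\phi_1] = 0$,
\begin{equation}\label{eq:square}
0 \le \E[(f - \phi_1 - \phi_2)^2] = \E[(g_1 - \phi_1)(g_2 - \phi_2)] = \E[g_1g_2] + \E[\phi_1\phi_2].
\end{equation}
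The law of $(I_1,I_2)$ gives $\E[\phi_1\phi_2] = \vu^\top\mm\vu$ and
$\E[(\phi_1\phi_2)_-] = 2\vu_+^\top\mm\vu_-$. By Lemma~\ref{lem:round} and the scalar bound
$(xy)_- \le \frac14(x-y)^2$,
\[
-\E[g_1g_2] \le \E[\phi_1\phi_2] \le \frac{\E[(\phi_1\phi_2)_-]}{s-1}
\le \frac{\E[(\phi_1 - \phi_2)^2]}{4(s-1)} = \frac{\E[g_1^2] - \E[g_1g_2]}{2(s-1)} .
\]
The last step uses $\phi_1 - \phi_2 = g_1 - g_2$ and $\E[g_1^2] = \E[g_2^2]$. Rearranging finishes
the proof.
\end{proof}

The case of $k$ particles follows by squaring the eigenvalue equation.

\begin{proposition}\label{prop:gap}
Let $\pi$ have full support on $\binom{\calU}{k}$, and let $s > k \ge 1$. Suppose that for each
$R \in \binom{\calU}{k-2}$ there are a positive vector $\va$ and a $2s$-gonal matrix $\mm$, indexed
by $\calU \setminus R$, with
\[ \pi(R \cup \{i,j\}) \propto \va_i\va_j\mm_{ij} \quad\text{for distinct } i,j \notin R. \]
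Then $\mpp_\pi$ has spectral gap at least $\frac{1}{2k}$.
\end{proposition}

\begin{proof}
For $k=1$ the gap is $1$, so let $k \ge 2$. Take $f$ with $\E[f^2] = 1$ and
$(\id - \mpp_\pi)f = \frac{\lambda}{k}f$, where $\lambda > 0$. Put $g_\ell := f - \E_\ell f$, so that
$\sum_\ell g_\ell = \lambda f$ by \eqref{eq:proj}. Multiply this equation by $f$, and separately
square it. Since $\E[fg_\ell] = \E[g_\ell^2]$ and $(I_1,\dots,I_k)$ is exchangeable, taking
expectations gives
\begin{equation}\label{eq:bochner}
\lambda = k\,\E[g_1^2], \qquad \lambda^2 = k\,\E[g_1^2] + k(k-1)\,\E[g_1g_2].
\end{equation}
Conditionally on $I_3,\dots,I_k$, Lemma~\ref{lem:two} applies to $(I_1,I_2)$ after rescaling $\va$.
Averaging its conclusion and substituting in \eqref{eq:bochner} yields
$\lambda^2 \ge \lambda(1 - \frac{k-1}{2s-3})$. As $2s-3 \ge 2k-1$, we get $\lambda \ge \frac12$.
\end{proof}

\subsection{Low-temperature SK models}\label{ssec:sk}

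Fix $\beta > 0$ and $\delta \in (0,\frac12)$, let $\bb := \max(1,\beta)$, and assume
\begin{equation}\label{eq:range}
1 \le k \le \frac{10^{-5}\,d}{\bb^2\log(e\bb)}, \qquad d \ge 2000\,\bb^2\log\frac d\delta .
\end{equation}

\begin{lemma}\label{lem:sk}
Under Model~\ref{model:sk} and \eqref{eq:range}, the matrix with $\mm_{ii} := 0$ and
$\mm_{ij} := e^{4\beta\mj_{ij}}$ for $i \neq j$ is $(2k+2)$-gonal with probability at least
$1 - \frac\delta2$.
\end{lemma}

\begin{proof}
Let $s := k+1$. Write $4\beta\mj_{ij} = \tau G_{ij}$, where $\tau := 4\beta/\sqrt d$ and
$(G_{ij})_{i<j}$ is standard Gaussian. Let $\psi(x) := \exp(\max(-1,\min(x,1)))$. This function is
$e$-Lipschitz, and $\E\psi(\tau G_{12}) \ge 1$ by Jensen's inequality. For $\vz \in \calZ_s$ define
\[ F_{\vz}(G) := 2\sum_{i<j} \vz_i\vz_j\,\psi(\tau G_{ij}). \]
Except with probability $d(d-1)e^{-d/(32\beta^2)}$, every $|\tau G_{ij}|$ is at most $1$, and then
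$F_{\vz} = \vz^\top\mm\vz$ for all $\vz$.

The entries of $\vz$ sum to zero, so $2\sum_{i<j}\vz_i\vz_j = -\norm{\vz}_2^2$ and
$\E F_{\vz} \le -\norm{\vz}_2^2$. By Cauchy-Schwarz, $F_{\vz}$ is
$\sqrt2\,e\tau\norm{\vz}_2^2$-Lipschitz. Fact~\ref{fact:conc} therefore gives
\[ \Pr[F_{\vz} > 0] \le \exp\Big(-\frac{1}{4e^2\tau^2}\Big) \le \exp\Big(-\frac{d}{500\bb^2}\Big). \]
Each $\vz \in \calZ_s$ is determined by two multisets of size $s$, so
$|\calZ_s| \le \binom{d+s-1}{s}^2 \le (2ed/s)^{2s}$, and the last bound increases with $s \le d$. We
have $s \le \rho d$ for $\rho := 2\cdot10^{-5}/(\bb^2\log(e\bb))$, and
$2e/\rho \le 10^5e\bb^3 \le (e\bb)^{13}$. Thus
\[ \log|\calZ_s| \le 26\rho d\log(e\bb) \le \frac{d}{1000\bb^2}. \]
By a union bound and \eqref{eq:range}, the total failure probability is at most
$d^2e^{-d/(1000\bb^2)} \le \delta^2 \le \frac\delta2$.
\end{proof}

\begin{theorem}\label{thm:sk}
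Assume \eqref{eq:range}. With probability at least $1-\delta$ over Model~\ref{model:sk}, the
following holds for every $\vh \in \R^d$, with $\pi$ as in \eqref{eq:ising}. The walk $\mpp_\pi$ has
spectral gap at least $\frac{1}{2k}$. Moreover, for
\[
T \ge 4k\log\frac1\delta
+ 4k^2\Big(\log d + 4\beta\Big(\norm{\vh}_\infty + \sqrt{2\log\tfrac{4d}{\delta}}\Big)\Big),
\]
$T$ steps of the walk or its lazy version, from any initial distribution, end within total
variation distance $\delta$ of $\pi$.
\end{theorem}

\begin{proof}
Let $\cut(S) := \sum_{i\in S,\,j\notin S}\mj_{ij}$. With $\mm$ as in Lemma~\ref{lem:sk} and
$\vb_i := \exp(2\beta(\vh_i - \sum_{j\neq i}\mj_{ij}))$, expanding \eqref{eq:ising} gives
\begin{equation}\label{eq:pair}
\pi(S) \propto \exp\Big(2\beta\Big(\sum_{i\in S}\vh_i - \cut(S)\Big)\Big)
= \prod_{i\in S}\vb_i \prod_{\{i,j\}\subseteq S,\ i \neq j}\mm_{ij}.
\end{equation}
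Hence $\pi(R\cup\{i,j\}) \propto \va_i\va_j\mm_{ij}$ for $\va_i := \vb_i\prod_{l\in R}\mm_{il}$. On
the event of Lemma~\ref{lem:sk}, Proposition~\ref{prop:gap} gives the spectral gap.

Each $\cut(S)$ is a centered Gaussian of variance at most $k$. It exceeds $k\sqrt{2\log(4d/\delta)}$
in absolute value with probability at most $2(\frac{\delta}{4d})^k$. There are at most $d^k$ sets,
so with probability at least $1-\frac\delta2$ this happens for none of them. Then \eqref{eq:pair}
shows that for every $S$,
\[
\log\frac{1}{\pi(S)} \le k\log d + 4\beta k\Big(\norm{\vh}_\infty + \sqrt{2\log\tfrac{4d}{\delta}}\Big).
\]
Now apply Fact~\ref{fact:mix} with $\gamma = \frac{1}{4k}$.
\end{proof}

The bounds on $k$ and $T$ are those of Theorem~4 in \cite{KSTZ26}, with explicit constants. That
theorem assumes $d = \Omega(\bb^4\log^2(e\bb)\log\frac d\delta)$ with a large constant, which implies
our second condition in \eqref{eq:range}. By \eqref{eq:pair}, each step of the walk takes $O(d)$
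time after $O(d^2)$ preprocessing, if we keep the sums $\sum_{j\in S}\mj_{ij}$ up to date.

\section{Bayesian Sparse Linear Regression}\label{sec:slr}

We now apply Proposition~\ref{prop:gap} to Model~\ref{model:slr}. Section~\ref{ssec:setup}
truncates the posterior, Section~\ref{ssec:links} proves the gonal inequalities for the law of its
support, and Section~\ref{ssec:sampler} assembles the sampler.

\subsection{Setup}\label{ssec:setup}

Fix $\delta \in (0,\frac12)$, and let $L := \log\frac d\delta$ and
$k := \lceil 24(\norm{\vq}_1 + \log\frac3\delta)\rceil$. Polynomial time means
$\poly(n,d,\frac1\delta,|\log\sigma|)$ operations on real numbers. We use three standard tools.

\begin{fact}[Theorem 4.6.1, \cite{Ver18}, with a union bound]\label{fact:rip}
With probability at least $1-\epsilon$, we have
$\norm{\mx^\top\mx - \id}_{m,\op} = O(\alpha + \alpha^2)$, where
$\alpha^2 := (m\log(ed) + \log\frac2\epsilon)/n$.
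\end{fact}

\begin{fact}[\cite{NT09}]\label{fact:cosamp}
Suppose $\norm{\mathbf{\Phi}^\top\mathbf{\Phi} - \id}_{4k,\op} \le 0.1$ and $\vth$ is $k$-sparse. Given
$\mathbf{\Phi}$ and $\mathbf{\Phi}\vth + \vxi$, the algorithm CoSaMP returns after $t$
polynomial-time iterations a vector within $\ell_2$ distance
$2^{-t}\norm{\vth}_2 + 20\norm{\vxi}_2$ of $\vth$.
\end{fact}

\begin{fact}\label{fact:gauss}
Let $\ma \succeq \frac12\id_m$, $\vb \in \R^m$, and $r \ge 1$. Let $B \subseteq \R^m$ be a product of
copies of $\R$ and $[-r,r]$, and let $\nu$ have density
$\frac1Z\exp(-\frac12\vv^\top\ma\vv + \vb^\top\vv)$ on $B$.
\begin{enumerate}
\item\label{item:bl} \textup{(\cite{BL76})} $\Var_\nu[F] \le 2\E_\nu\norm{\nabla F}_2^2$ for every
smooth $F \in L^2(\nu)$.
\item\label{item:lv} \textup{(\cite{AK91, LV06})} In time polynomial in $m$, $\frac1\epsilon$, and
$\log(1 + r + \norm{\ma}_{\op} + \norm{\vb}_2)$, one can sample $\nu$ within total variation distance
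$\epsilon$, and estimate $Z$ within a factor $1\pm\epsilon$ with probability at least $1-\epsilon$.
\end{enumerate}
\end{fact}

The first step follows the preprocessing idea of \cite{KSTZ25}. We include a proof, which obtains
the required estimator from a debiasing step in the style of \cite{ZZ14}.

\begin{lemma}\label{lem:core}
Let $r := C\sqrt L \ge 1$ and $n = \Omega(kL)$, with sufficiently large constants. From $(\mx,\vy)$
one can compute $\calC \subseteq [d]$ in polynomial time so that, with probability at least
$1-\frac\delta2$, the posterior gives mass at least $1-\frac\delta2$ to
\[
\Theta := \big\{\vth : \calC \subseteq \supp(\vth),\ |\supp(\vth)| \le k,\
|\vth_i| \le \sigma r \text{ for all } i \notin \calC\big\}.
\]
\end{lemma}

\begin{proof}
Split the rows into blocks $(\mx_1,\vy_1)$ and $(\mx_2,\vy_2)$ of sizes $n_1,n_2 \ge \frac n3$.
Except with probability $\frac{\delta^2}{8}$, Chernoff bounds and Fact~\ref{fact:rip} show that
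$\vth^\star$ is $k$-sparse, $\norm{\vth^\star}_2 \le \sqrt n$, $\norm{\vxi}_2 \le 2\sigma\sqrt n$, and
$\mathbf{\Phi} := \sqrt{n/n_1}\,\mx_1$ meets the hypothesis of Fact~\ref{fact:cosamp}. In that case
$\lceil\log_2(1+\frac1\sigma)\rceil$ iterations on the rescaled first block give $\widetilde\vth$
whose error $\mathbf{\Delta} := \vth^\star - \widetilde\vth$ has norm $O(\sigma\sqrt n)$. Set
\[
\widehat\vth := \widetilde\vth + \frac{n}{n_2}\mx_2^\top(\vy_2 - \mx_2\widetilde\vth),
\qquad \calC := \{i : |\widehat\vth_i| > \sigma r/2\}.
\]
Condition on $\vth^\star$ and the first block, with $\norm{\mathbf{\Delta}}_2 = O(\sigma\sqrt n)$. Then
$\widehat\vth_i - \widetilde\vth_i$ is an average of $n_2$ independent terms of mean
$\mathbf{\Delta}_i$. Each term is a product of two centered Gaussians, of variances $n$ and
$\sigma^2 + \norm{\mathbf{\Delta}}_2^2/n = O(\sigma^2)$, so its sub-exponential norm is
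$O(\sigma\sqrt n)$. Bernstein's inequality (Section~2.8, \cite{Ver18}) and a union bound give
$\norm{\widehat\vth - \vth^\star}_\infty \le \sigma r/2$ except with probability
$\frac{\delta^2}{8}$, and this implies $\vth^\star \in \Theta$.

Since $\Theta$ is determined by $(\mx,\vy)$, we have
$\E[\pi(\Theta^c \mid \mx,\vy)] = \Pr[\vth^\star \notin \Theta] \le \frac{\delta^2}{4}$. Markov's
inequality completes the proof.
\end{proof}

Let $\calU := [d]\setminus\calC$, change variables to $\vv := \vth/\sigma$, and define
\[
\ma := \mx^\top\mx + \sigma^2\id, \qquad \vb := \tfrac1\sigma\mx^\top\vy, \qquad
H(\vv) := \tfrac12\vv^\top\ma\vv - \vb^\top\vv .
\]
For $S \subseteq \calU$, let $B_S := \R^{\calC}\times[-r,r]^S$, with all other coordinates zero, and put
\begin{equation}\label{eq:w}
w(S) := \Big(\prod_{i\in S}\frac{\sigma\vq_i}{\sqrt{2\pi}\,(1-\vq_i)}\Big)
\int_{B_S} e^{-H(\vv)}\,\mathrm{d}\vv .
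\end{equation}
By Bayes' rule, the posterior conditioned on $\Theta$ is generated in two stages. First draw $S$
with probability proportional to $w(S)$, subject to $|\calC \cup S| \le k$. Then draw $\vv$ from the
law $\nu_S \propto e^{-H}$ on $B_S$.

\subsection{Gonal inequalities for the support posterior}\label{ssec:links}

\begin{lemma}\label{lem:slr}
Suppose $\norm{\mx^\top\mx - \id}_{4k,\op} \le \frac{1}{8r^2}$. For $R \subseteq \calU$ with
$|\calC\cup R| \le k$, define $\mm$ on $\calU\setminus R$ by $\mm_{ii} := 0$ and
\[ \mm_{ij} := \frac{w(R\cup\{i,j\})\,w(R)}{w(R\cup\{i\})\,w(R\cup\{j\})} \quad\text{for } i\neq j. \]
Then $\mm$ is $(2k+2)$-gonal, and its off-diagonal entries lie in $[\frac12,2]$.
\end{lemma}

\begin{proof}
Let $\mn$ be $\ma$ with its diagonal set to zero, so $\norm{\mn}_{4k,\op} \le \frac{1}{4r^2}$. Draw
$\vv \sim \nu_R$. For $i \in \calU\setminus R$, define
\[
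p_i(t) := \exp\big(-H(t\ve_i) - t(\mn\vv)_i\big), \qquad
Y_i := \frac{\int_{-r}^r p_i(t)\,\mathrm{d}t}{\E\int_{-r}^r p_i(t)\,\mathrm{d}t}.
\]
Given $\vv$, draw independent $t_i \in [-r,r]$ with densities proportional to $p_i$, and let
$\mk_{ij} := -\mn_{ij}t_it_j$. We have $e^{-H(\vv + t\ve_i)} = e^{-H(\vv)}p_i(t)$ and
$e^{-H(\vv + t\ve_i + t'\ve_j)} = e^{-H(\vv)}p_i(t)p_j(t')e^{-\mn_{ij}tt'}$, so \eqref{eq:w} gives
\begin{equation}\label{eq:mix}
\mm_{ij} = \E\big[Y_iY_je^{\mk_{ij}}\big] \quad\text{for } i \neq j, \qquad \E[Y_i] = 1 .
\end{equation}
Let $\vz$ be supported on a set $U \subseteq \calU \setminus R$ of size at most $2k+2$, and put
$\vu_i := \vz_iY_i$. The gradient of $\sum_i\vu_i$ in $\vv$ is the block
$-\mn_{(\calC\cup R)\times U}$ applied to the vector $(\vu_i\E[t_i \mid \vv])_{i\in U}$. As
$|\calC\cup R\cup U| \le 4k$, its norm is at most $\frac{1}{4r}\norm{\vu}_2$. The principal block of
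$\ma$ on $\calC \cup R$ is $\succeq \frac12\id$, so Item~\ref{item:bl} of Fact~\ref{fact:gauss} yields
\begin{equation}\label{eq:var}
\Var\Big[\sum_i\vu_i\Big] \le \frac18\,\E\norm{\vu}_2^2 .
\end{equation}
Next, $\norm{\mk_{U\times U}}_{\op} \le \frac14$, so each row of this block has squared norm at most
$\frac1{16}$. Using $|e^x - 1 - x| \le x^2$ on $[-1,1]$ and
$|\vu_i\vu_j| \le \frac12(\vu_i^2 + \vu_j^2)$,
\[
\sum_{i\neq j}\vu_i\vu_je^{\mk_{ij}}
\le \Big(\sum_i\vu_i\Big)^2 - \Big(1 - \frac14 - \frac1{16}\Big)\norm{\vu}_2^2 .
\]
If $\vz \in \calZ_{k+1}$, then $\sum_i\vu_i$ has mean zero. Taking expectations and using
\eqref{eq:mix} and \eqref{eq:var} gives $\vz^\top\mm\vz \le 0$.

Finally, \eqref{eq:var} with $\vz = \ve_i$ gives $\Var[Y_i] \le \frac17$, so
$\E[Y_iY_j] \in [\frac67,\frac87]$ by Cauchy-Schwarz. Together with $|\mk_{ij}| \le \frac14$ and
\eqref{eq:mix}, this shows $\mm_{ij} \in [\frac12,2]$.
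\end{proof}

\subsection{Main result}\label{ssec:sampler}

\begin{theorem}\label{thm:slr}
Under Model~\ref{model:slr}, suppose $n = \Omega(k\log^3\frac d\delta)$ with a sufficiently large
constant. There is a polynomial-time algorithm whose output law, with probability at least
$1-\delta$ over $(\mx,\vy)$, is within total variation distance $\delta$ of $\pi(\cdot\mid\mx,\vy)$.
\end{theorem}

\begin{proof}
With probability at least $1-\delta$, three events hold: the conclusion of Lemma~\ref{lem:core}; the
hypothesis of Lemma~\ref{lem:slr}, by Fact~\ref{fact:rip} and $r^2 = O(L)$; and
$\norm{\vy}_2^2 \le \frac4\delta(d + n\sigma^2)$, by Markov's inequality. It suffices to sample the
posterior conditioned on $\Theta$ within distance $\frac\delta2$. By Item~\ref{item:lv} of
Fact~\ref{fact:gauss}, whenever $|\calC \cup S| \le k$ we can sample $\nu_S$ and evaluate $w(S)$ to
any inverse polynomial accuracy $\epsilon$ in polynomial time.

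\emph{Fixed size.} Let $j \le \min(k - |\calC|, |\calU|)$ and $R \subseteq \calU$ with $|R| < j$. Let
$\mu_{j,R} \propto w$ be the law on $j$-element subsets of $\calU$ containing $R$. By
Lemma~\ref{lem:slr} and Proposition~\ref{prop:gap}, its down-up walk on the elements outside $R$
has gap at least $\frac1{2k}$.

The entry bounds in Lemma~\ref{lem:slr} say that adding one element to $S$ changes
$w(S\cup\{i\})/w(S)$ by a factor of at most $2$. Hence $w(S)/w(\emptyset)$ is within a factor
$2^{k^2}$ of $\prod_{i\in S}(w(\{i\})/w(\emptyset))$. Completing $R$ with the elements of largest
estimated $w(\{i\})$ thus gives a starting set of mass at least $\exp(-O(k^2 + k\log d))$. By
Fact~\ref{fact:mix}, polynomially many steps sample $\mu_{j,R}$ to any inverse polynomial accuracy.
Estimated weights add $O(d\epsilon)$ total variation error per step, which is negligible for small
enough $\epsilon$.

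\emph{Choosing the size.} We estimate $Z_j := \sum_{|S| = j}w(S)$ by the reduction of \cite{JVV86}.
Start with $R = \emptyset$. Under $\mu_{j,R}$, some $i \notin R$ is present with probability at least
$\frac1d$. Using polynomially many samples, find an element whose probability is at least
$\frac1{2d}$, estimate that probability within a factor $1 \pm \frac{\delta}{100k}$, and add the
element to $R$. After $j$ rounds, the true probabilities multiply to $w(R)/Z_j$. This gives every
$Z_j$ within a factor $1\pm\frac{\delta}{20}$, except with probability $\frac{\delta}{10}$.

Now draw $j$ in proportion to these estimates, draw $S \sim \mu_{j,\emptyset}$ (or $S = \emptyset$ if
$j=0$), draw $\vv \sim \nu_S$, and output $\sigma\vv$. Each of the three draws has total variation
error at most $\frac\delta{10}$, so the total error is less than $\frac\delta2$.
\end{proof}

\end{document}
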